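\documentclass[10pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\diag}{\mathrm{diag}}
\numberwithin{equation}{section}

\title{\textbf{Stabilisers of two-torus actions on six-manifolds\\ with an $\mathrm{SU}(3)$-structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Russo's theorem on the special orbits of an effective two-torus action preserving an $\mathrm{SU}(3)$-structure.
One computation in normal coordinates shows that the points whose stabiliser is neither trivial nor the whole torus form a totally geodesic surface with complex tangent planes.
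All three parts of the theorem follow together. The proof uses neither the slice theorem nor the theorem on fixed-point sets of isometries.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{introduction}

An almost Hermitian manifold $(M,g,J)$ is nearly K\"ahler, in the sense of Gray \cite{gray}, when the Levi-Civita derivative $(\nabla_XJ)Y$ is skew-symmetric in $X$ and $Y$.
The non-K\"ahler examples in dimension six, and their symmetries, fit into the following setting.

\begin{definition}
An \emph{$\mathrm{SU}(3)$-structure} on a six-manifold $M$ consists of an almost Hermitian structure $(g,J)$ and a $(3,0)$-form $\psi_{\mathbb C}=\psi_++i\psi_-$ of fixed non-zero length.
A \emph{two-torus symmetry} is a smooth action of $T^2$ on $M$ which preserves $g$, $J$ and $\psi_{\mathbb C}$.
\end{definition}

Put $\sigma\coloneqq g(J{}\cdot{},{}\cdot{})$ and let $U,V$ generate the action. In the nearly K\"ahler case, normalised by $d\sigma=3\psi_+$, the function $\nu_M\coloneqq\sigma(U,V)$ is a multi-moment map:
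\begin{equation}
\label{differential}
d\nu_M=3\psi_+(U,V,{}\cdot{}).
\end{equation}
Russo and Swann \cite{russo_swann} described its regular level sets. To study its critical sets, Russo \cite[Theorem 2.3]{russo} determined the possible stabilisers and the configuration of the non-free orbits, for an arbitrary $\mathrm{SU}(3)$-structure. This is Theorem \ref{main} below, and it produces a trivalent graph in $M/T^2$.
Closely related is the earlier work of Madsen and Swann on three-torus actions on $\mathrm{G}_2$-manifolds, where stabilisers are found dimension by dimension \cite[Lemma 2.6]{madsen_swann}. Cyclic isotropy groups for closed $\mathrm{G}_2$-structures appear in recent work of Yao and Zhou \cite{yao_zhou}.

Russo's argument, the only proof of the full statement that we know of, also treats each dimension of the stabiliser separately. The slice theorem gives three local models,
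\begin{equation*}
\mathbb C^3,\qquad T^2\times_{\mathbb S^1}(\mathbb R\oplus\mathbb C^2),\qquad T^2\times_{\mathbb Z_k}\mathbb C^2,
\end{equation*}
and stabilisers are computed in each. The second case involves a centraliser argument in $\mathrm{SU}(2)$ and a splitting of the torus. The third is divided according to whether $U$ and $V$ are dependent over $\mathbb C$, and uses the description of the finite Abelian subgroups of $\mathrm{SU}(2)$. Total geodesy comes from the theorem on fixed-point sets of isometries \cite[Chapter II, Theorem 5.1]{kobayashi}.

Our aim is to prove the whole theorem without these steps. We replace the three models by one geodesic ball and compute stabilisers once. The computation shows that points with circle stabiliser and points with non-trivial finite stabiliser together form a totally geodesic, $J$-invariant surface $S$. Every submanifold in the theorem is then simply an open subset of $S$, and the same choice of neighbourhood works in all three parts.

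The ingredients are classical, and our contribution is the shorter route through them. Diagonalising the isotropy representation, and observing that it is trivial along the orbit, are steps we share with \cite{madsen_swann,russo}. Linearising isometries by the exponential map is the idea behind the theorem in \cite{kobayashi} just mentioned. For linear torus actions, stabilisers are written as intersections with coordinate subtori in, for example, \cite[Section 4]{ayzenberg}. Proposition \ref{nearby} is the Abelian case of a well-known consequence of a theorem of Montgomery and Zippin \cite{montgomery_zippin}. We prove it directly, by the standard observation that a torus has no small subgroups.

Section \ref{general_results} contains the complete proof, followed by remarks on graphs and multi-moment maps. Section \ref{flat_examples} illustrates the three cases and is not needed for the proof.

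\section{General results}
\label{general_results}

Throughout, $M$ is connected, but need not be compact or complete. The stabiliser of $p\in M$ is denoted by $H_p$. As $T^2$ is Abelian, stabilisers are constant along orbits.

We use two elementary facts about an isometry $f$ fixing $p$: it satisfies $f\circ\exp_p=\exp_p\circ\, df_p$, and it is the identity if $df_p$ is. We also use that orbits are compact embedded submanifolds, that the quotient of a torus by a closed subgroup is a torus, and that a proper closed subgroup of a circle is finite cyclic.

\begin{prop}
\label{nearby}
Let $T^2$ act continuously on $M$ and let $p\in M$. Then $H_q\subset H_p$ for all $q$ near~$p$.
\end{prop}

\begin{proof}
Write $T^2/H_p\cong(\mathbb S^1)^m\subset\mathbb C^m$, and let $C\subset T^2$ be the compact set of elements whose image has some coordinate with non-positive real part. Every $\lambda\neq1$ in $\mathbb S^1$ has a power with non-positive real part, so a subgroup of $T^2$ misses $C$ exactly when it lies in $H_p$. Since $C$ is compact, the points fixed by some element of $C$ form a closed set. Its complement is the required neighbourhood of $p$.
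\end{proof}

By a \emph{$J$-curve} we mean an embedded two-dimensional submanifold of $M$, not necessarily closed or connected, whose tangent planes are $J$-invariant.

\begin{theorem}[Russo {\cite[Theorem 2.3]{russo}}]
\label{main}
Let $M$ be a connected six-manifold carrying an $\mathrm{SU}(3)$-structure with an effective two-torus symmetry. The orbit $E$ of any point $p\in M$ has an invariant open neighbourhood $W$ for which the following hold.
\begin{enumerate}
\item Suppose $\dim H_p=2$. Then $H_p=T^2$, and every point of $W\setminus\{p\}$ has trivial or circle stabiliser. Those with circle stabiliser form three disjoint totally geodesic $J$-curves, and the closures of any two of these intersect exactly in $p$.
\item Suppose $\dim H_p=1$. Then $H_p$ is a circle. The points of $W$ with stabiliser $H_p$ form a totally geodesic $J$-curve, and the action is free on the rest of $W$.
\item Suppose $\dim H_p=0$ and $H_p\neq\{1\}$. Then $H_p\cong\mathbb Z_k$ with $k>1$, the orbit $E$ is a totally geodesic $J$-curve, and the action is free on $W\setminus E$.
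\end{enumerate}
\end{theorem}

\begin{proof}
The group $H_p$ acts faithfully on $T_pM$ by commuting special unitary maps. A unitary basis of common eigenvectors therefore identifies $T_pM$ with $\mathbb C^3$, and $H_p$ with a closed subgroup of the two-torus
\begin{equation*}
D\coloneqq\{\diag(h_1,h_2,h_3):\lvert h_j\rvert=1,\ h_1h_2h_3=1\}.
\end{equation*}
Because $h_1h_2h_3=1$, any two of the three circles $D_j\coloneqq\{h\in D:h_j=1\}$ intersect trivially.

Take an open ball $B\subset\mathbb C^3$ centred at $0$, so small that $\exp_p$ embeds a neighbourhood of its closure and that $H_q\subset H_p$ for all $q\in\exp_p(B)$, as Proposition \ref{nearby} allows. Identify $B$ with its image and put $W\coloneqq T^2\cdot B$. Let $B_j$ be the disc in which $B$ meets the $j$-th complex coordinate axis. The action of $H_p$ on $B$ is linear, so $h\in H_p$ fixes $z=(z^1,z^2,z^3)$ exactly when $h_j=1$ for every $j$ with $z^j\neq0$. Hence for $z\in B\setminus\{0\}$
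\begin{equation}
\label{stabilisers}
H_z=
\begin{cases}
H_p\cap D_j, & \text{if } z\in B_j,\\
\{1\}, & \text{if } z\notin B_1\cup B_2\cup B_3.
\end{cases}
\end{equation}

Let $S\subset M$ be the set of points whose stabiliser is neither trivial nor $T^2$. We claim that $S$, and hence every open subset of $S$, is a totally geodesic $J$-curve. Suppose $p\in S$. Its orbit has positive dimension and is fixed pointwise by $H_p$, so $H_p$ fixes a non-zero vector $v\in T_pM$. Renumber the coordinates so that $v^1\neq0$. Then $H_p\subset D_1$, and \eqref{stabilisers} becomes
\begin{equation}
\label{one_disc}
H_z=H_p\quad\text{for } z\in B_1,\qquad H_z=\{1\}\quad\text{for } z\in B\setminus B_1.
\end{equation}
Thus $S\cap B=B_1$, the image under $\exp_p$ of a disc in a complex line. It follows that $S$ is an embedded surface near $p$, that $T_pS$ is $J$-invariant, and that every geodesic tangent to $S$ at $p$ stays in $S$ for a short time. This applies at every point of $S$, which proves the claim.

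If $\dim H_p=2$, then $H_p$ is all of $T^2$ and all of $D$, as both are connected of dimension two. So $W=B$. By \eqref{stabilisers}, the stabiliser is the circle $D_j$ on $B_j\setminus\{p\}$ and is trivial off the three discs. The punctured discs are the components of $S\cap B$, so they are open in $S$. Their closures are closed discs in distinct axes, and meet only at $p$. This proves part 1.

In parts 2 and 3 we have $p\in S$. Then $H_p$ is a non-trivial closed subgroup of the circle $D_1$, so it is that circle or $\mathbb Z_k$ with $k>1$. By \eqref{one_disc}, the stabiliser is $H_p$ on $S\cap W=T^2\cdot B_1$ and is trivial on the rest of $W$. This proves part 2. If $H_p$ is finite, then $E$ is a compact surface inside the surface $S$, so it is open and closed in $S$. It therefore contains the connected set $B_1$. Hence $S\cap W=E$, which proves part 3.
\end{proof}

\begin{remark}
Two conventions left implicit in \cite{russo} are explicit above. In part 1 the point $p$ is excluded from the assertion that stabilisers are trivial or circles. Also, $M$ is connected, as in \cite{russo_swann}. Otherwise one could add a component with trivial action, and part 1 would fail.
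\end{remark}

\begin{remark}
The graph of \cite[Remark 2.6]{russo} is the image in $M/T^2$ of the points with stabiliser of positive dimension. Near a fixed point it is $(B_1\cup B_2\cup B_3)/D$, that is, three intervals with parameters $\lvert z^j\rvert$ joined at one end. Near a one-dimensional orbit it is the quotient of the surface $S\cap W$ by the free action of the circle $T^2/H_p$, so it is a one-manifold. The graph is therefore trivalent, where open-ended edges and circles without vertices are allowed.
\end{remark}

\begin{remark}
The link with multi-moment maps found in \cite{russo} is visible in the same coordinates. The vectors $U_p,V_p$ are fixed by $H_p$, so for $p\in S$ they lie in the complex line $T_pS$, while at a fixed point they vanish. As $\psi_{\mathbb C}$ has type $(3,0)$, in both cases $\psi_{\mathbb C}(U_p,V_p,{}\cdot{})=0$. In the nearly K\"ahler setting, \eqref{differential} then shows that every point with non-trivial stabiliser is critical for $\nu_M$. If $\dim H_p>0$ the two vectors are dependent over $\mathbb R$, so the graph lies in $\nu_M^{-1}(0)/T^2$.
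\end{remark}

\section{The flat examples}
\label{flat_examples}

Every stabiliser allowed by Theorem \ref{main} occurs. To see this we give the local models of \cite{russo} their flat structures, with $\psi_{\mathbb C}=dz^1\wedge dz^2\wedge dz^3$.

For the action of $D$ on $\mathbb C^3$, formula \eqref{stabilisers} holds globally with $p=0$. The surface $S$ is the union of the three punctured axes, and the graph consists of one vertex and three rays.

Next let $M=(\mathbb C/(\mathbb Z+i\mathbb Z))\times\mathbb C^2$, and fix an integer $k\geq0$ with $k\neq1$. Let $(a,b)\in\mathbb R^2/\mathbb Z^2$ act by
\begin{equation*}
(a,b)\cdot(z^1,z^2,z^3)\coloneqq(z^1+ka+ib,\ e^{2\pi ia}z^2,\ e^{-2\pi ia}z^3).
\end{equation*}
This action preserves the $\mathrm{SU}(3)$-structure and is free away from $S=\{z^2=z^3=0\}$. Along $S$ the stabiliser is $\{(a,0):ka\in\mathbb Z\}$. For $k=0$ this group is a circle, and $S$ projects to a circle without vertices. For $k>1$ it is $\mathbb Z_k$, and $S$ is a single orbit. Parts 2 and 3 of the theorem are thus realised on the same surface.

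\end{document}
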